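# Picard groups of integer-valued polynomials over Prüfer and Noetherian domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Picard group of $\operatorname{Int}(D)$ for every Prüfer $v$-multiplication domain $D$: it is the direct sum of $\operatorname{Pic}(D)$ and a free abelian group of explicit rank. We give a structure theorem for the same group over an arbitrary Noetherian domain. We also prove Spirito's conjecture that the invertible ideals of a strongly discrete Prüfer domain form a free group. Finally, we characterize the Noetherian domains over which $\operatorname{Int}(D)$ is flat, and show that analytic irreducibility is necessary in the classical theorem on the almost strong Skolem property.

## Introduction

Throughout, $D$ is a domain that is not a field, and $K$ is its fraction field. For $\mathfrak a\subseteq K$ put $\operatorname{Int}(D,\mathfrak a)=\{f\in K[X]:f(D)\subseteq\mathfrak a\}$, and let $\operatorname{Int}(D)=\operatorname{Int}(D,D)$. We write $\operatorname{Inv}$ for the group of invertible fractional ideals, and set
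$$\mathcal P(D)=\operatorname{Pic}(\operatorname{Int}(D))/\operatorname{Pic}(D),\qquad \operatorname{NPic}(D)=\operatorname{Pic}(D[X])/\operatorname{Pic}(D).$$

### Previous results

**Picard groups.** The group $\mathcal P(D)$ was computed for Dedekind domains by Gilmer, Heinzer, Lantz and Smith [GHLS]. It is also known for one-dimensional analytically irreducible local domains with finite residue field [CC, Ch. VIII]. Spirito [S1] proved globalization theorems for Jaffard and pre-Jaffard families. He deduced that $\mathcal P(D)\cong\bigoplus_M\mathcal P(D_M)$, a free group, under three hypotheses: $D$ is almost Dedekind, $\operatorname{Int}$ commutes with localization, and $\operatorname{Max}(D)$ is scattered in the inverse topology.

**Freeness.** The group $\operatorname{Inv}(D)$ is free for SP-domains [HOR] and, more generally, for almost Dedekind domains [S2]. In [S3], Spirito conjectured that it is free for every *strongly discrete* Prüfer domain, that is, one with no nonzero idempotent prime. Further one-dimensional results appear in [S4].

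**Flatness and value ideals.** Problem 19 of [CFFG] asked whether $\operatorname{Int}(D)$ is always flat over $D$. Ma [Ma] recently gave a Noetherian counterexample. The ring $\operatorname{Int}(D)$ has the *almost strong Skolem property* if its finitely generated ideals $I$ with $I\cap D\ne0$ are distinguished by their value ideals $I(a)=\{f(a):f\in I\}$, $a\in D$. For a one-dimensional Noetherian local domain with finite residue field, analytic irreducibility is sufficient for this property, and unibranchedness is necessary [CC, Ch. VII]. To my knowledge, the gap between these conditions has remained open.

### New results

Call an ideal $J\subseteq D$ **periodic** if $D/J$ satisfies an identity $x^{2n}=x^n$ with $n\geq1$. Define the cardinal
$$\kappa(D)=\sum_J|D/J|,$$
where $J$ runs over the proper periodic invertible ideals.

Following [MZ], $D$ is a **P-domain** if $D_P$ is a valuation domain whenever $P$ is minimal over an ideal $(D:_Dx)$ with $x\in K$. Every Prüfer $v$-multiplication domain is a P-domain. This includes all Prüfer, Krull, GCD and integrally closed coherent domains. P-domains are integrally closed, and their localizations are P-domains.

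**Theorem A.** *For every P-domain $D$,*
$$\operatorname{Pic}(\operatorname{Int}(D))\cong\operatorname{Pic}(D)\oplus\mathbb Z^{(\kappa(D))}.$$

There is no hypothesis on dimension, localization or the maximal spectrum. The direct sum formula of [S1] is false in this generality (Example 4.4). Integral closedness alone does not give freeness: every torsion-free abelian group is $\mathcal P(D)$ for some integrally closed $D$ (Example 4.5).

**Theorem B.** *An abelian lattice-ordered group is free if each of its nonzero totally ordered quotients has a least positive element. In particular, $\operatorname{Inv}(D)$ is free for every strongly discrete Prüfer domain $D$.*

For Noetherian $D$ we use the following notation.

- A *finite-index overring* is a ring $D\subseteq C\subseteq K$ such that $C/D$ is a finite set. Its conductor is $\mathfrak c_C=(D:C)$.
- $B$ is the union of all finite-index overrings.
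- $\Sigma$ is the set of invertible maximal ideals of $B$ with finite residue field.
- For $Q\in\Sigma$, $E_Q$ is the closure of $D$ in the completion of the DVR $B_Q$.
- $C_0(E_Q,\mathbb Z)$ is the group of locally constant functions vanishing at $0$. It is free of countably infinite rank.

**Theorem C.** *For every Noetherian domain $D$ there is an exact sequence*
$$0\to T(D)\to\mathcal P(D)\to\operatorname{NPic}(B)\oplus\bigoplus_{Q\in\Sigma}C_0(E_Q,\mathbb Z)\to0$$
*with the following properties.*

1. *The group $T(D)$ is torsion. It is the directed union of subgroups $T_C$, indexed by the finite-index overrings. Here $T_C$ is the group of maps*
$$D\to(C/\mathfrak c_C)^\times/(D/\mathfrak c_C)^\times$$
*that are trivial at $0$ and are induced by some $f\in\operatorname{Int}(D,C)$ whose values are units modulo $\mathfrak c_C$.*

2. *Suppose that $D$ has module-finite normalization. Write $B/\mathfrak c_B=\prod_QA_Q$ as a product of local rings. Then $T(D)=T_B$ consists of the maps induced by tuples $(u_Q:D\to A_Q^\times)_Q$ with $u_Q(0)=1$. For $Q\in\Sigma$, $u_Q$ is an arbitrary locally constant function on $E_Q$. For $Q\notin\Sigma$, it is an arbitrary unit-valued function given by a polynomial over $A_Q$.*

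3. *The cokernel of $\operatorname{Pic}(D[X])\to\operatorname{Pic}(\operatorname{Int}(D))$ is the direct sum of a torsion group and a free group of rank $\aleph_0\cdot|\Sigma|$.*

For an order in a number field, $B$ is the maximal order and $\operatorname{NPic}(B)=0$. For instance (Example 5.2),
$$\operatorname{Pic}(\operatorname{Int}(\mathbb Z[5i]))\cong\mathbb Z/2\oplus(\mathbb Z/4)^{(\aleph_0)}\oplus\mathbb Z^{(\aleph_0)}.$$

**Theorem D.** *Let $D$ be a Noetherian local domain of depth one with finite residue field. The following are equivalent:*

- (a) *$\dim D=1$ and the completion $\widehat D$ is a domain;*
- (b) *$\operatorname{Int}(D)$ is flat over $D$;*
- (c) *$\operatorname{Int}(D)$ has the almost strong Skolem property.*

*Consequently, for an arbitrary Noetherian domain $D$, the ring $\operatorname{Int}(D)$ is flat over $D$ if and only if every localization $D_M$ of depth one with finite residue field satisfies* (a).

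## 1. Preliminaries

We use the following published results.

**(F1)** For $f\in K[X]$ and a multiplicative set $W$, the sets $f(D)$ and $f(W^{-1}D)$ generate the same $W^{-1}D$-module [CC, Thm. I.2.1]. Hence $\operatorname{Int}(D)=\bigcap_P\operatorname{Int}(D_P)$. If $D$ is Noetherian, then $\operatorname{Int}(D)_P=\operatorname{Int}(D_P)$.

**(F2)** $\operatorname{NPic}(A)=0$ for every integrally closed domain $A$ [Sw].

**(F3)** The bounded integer-valued functions on any set form a free abelian group [N].

**(F4)** If $E$ is a compact subset of a complete discretely valued field $L$, then $L[X]$ is uniformly dense in $C(E,L)$ [K].

**(F5)** If rings $R\subseteq S$ share an ideal $\mathfrak c$, then $\operatorname{Pic}R\to\operatorname{Pic}S\oplus\operatorname{Pic}(R/\mathfrak c)\to\operatorname{Pic}(S/\mathfrak c)$ is exact [W, Thm. I.3.10].

**(F6)** Let $D$ be Noetherian. Let $B$ be an overring such that $(D:_Dx)$ contains a product of maximal ideals for every $x\in B$. Then $B/dB$ is a finitely generated $D$-module for every nonzero $d\in D$. In particular, $B$ is Noetherian [Mat].

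Let $A$ be a domain with fraction field $K$. An *$A$-ring* is a ring $R$ with $A[X]\subseteq R\subseteq K[X]$ and $R(0)=A$. Put
$$\mathcal U(R)=\{I\in\operatorname{Inv}(R):IK[X]=K[X],\ I(0)=A\}.$$
Since $K[X]$ is a PID, every class in $\operatorname{Pic}(R)$ has a representative $I$ with $IK[X]=K[X]$, unique up to $K^\times$. The factorization $I=I(0)R\cdot I(0)^{-1}I$ then gives
$$\operatorname{Pic}(R)=\operatorname{Pic}(A)\oplus\mathcal U(R).\tag{1}$$
We identify $\mathcal P(D)$ with $\mathcal U(\operatorname{Int}(D))$, and $\operatorname{NPic}(A)$ with $\mathcal U(A[X])$.

If $R=\operatorname{Int}(D,A)$ for an overring $A$ of $D$, then
$$I\in\mathcal U(R)\text{ is determined by the ideals }I(a),\ a\in D.\tag{2}$$
Indeed, $I\mapsto I(a)$ is a homomorphism. If $I(a)=A$ for all $a$, then both $I$ and $I^{-1}$ lie in $R$, so $I=R$.

**Lemma 1.1.** *Let $I\in\mathcal U(R)$. Choose $f_i\in I$ and $g_i\in I^{-1}$ with $\sum f_ig_i=1$. If an $A'$-ring $R'\subseteq R$ contains all products $f_ig_j$, then $I$ is extended from $\mathcal U(R')$.*

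*Proof.* The $f_i$ generate $I$. The ideal $I'=\sum f_iR'$ has inverse $\sum g_jR'$. Since $I'(0)A=A$, the element $I'(0)^{-1}I'$ of $\mathcal U(R')$ extends to $I$. ∎

**Lemma 1.2.** *Let an $A$-ring $R$ and an $A'$-ring $S\supseteq R$ share a nonzero ideal $\mathfrak c$, with $\operatorname{Pic}(R/\mathfrak c)=\operatorname{Pic}(S/\mathfrak c)=0$. Then $\mathcal U(R)\to\mathcal U(S)$ is onto. Its kernel consists of those ideals $fR+\mathfrak c$, with $f\in S$ a unit modulo $\mathfrak c$, whose value at $0$ is $A$.*

*Proof.* By (F5), $\operatorname{Pic}R\to\operatorname{Pic}S$ is onto. So every element of $\mathcal U(S)$ equals $IS$ for some $I\in\operatorname{Inv}(R)$, and $I(0)^{-1}I$ is a preimage.

If $IS=S$, then $I\subseteq S$ and $\mathfrak cI=\mathfrak c$. Thus $I/\mathfrak c$ is an invertible $R/\mathfrak c$-module, hence free. So $I=fR+\mathfrak c$ with $fS+\mathfrak c=S$. Conversely, for units $f,g$ modulo $\mathfrak c$ we have $f\mathfrak c+\mathfrak c^2=\mathfrak c$, and so $(fR+\mathfrak c)(gR+\mathfrak c)=fgR+\mathfrak c$. All these ideals are therefore invertible, and they extend to $S$. ∎

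## 2. Periodic ideals and localization

An ideal $J$ is periodic if and only if $g(D)\subseteq J$ for some monic $g\in\mathbb Z[X]$. For the nontrivial direction, choose an integer $k$ with $N=g(k)\neq0$. Every subring $\mathbb Z[a]$ of $D/J$ is a quotient of the finite ring $\mathbb Z[X]/(N,g)$, in which some power of $X$ is idempotent.

It follows that products of periodic ideals are periodic. Every prime containing a periodic ideal is maximal, with finite residue field. The identity $x^{2n}=x^n$ passes to localizations, and remains true when $n$ is replaced by a multiple.

For $f\in K[X]$ put $J_f=\{d\in D:df\in D[X]\}$. This ideal commutes with localization.

**Lemma 2.1.** *If $f\in\operatorname{Int}(D)$, then $J_f$ is periodic.*

*Proof.* Let $\deg f\le r$ and $a\in D$. Cramer's rule, applied to the values $f(1),f(a),\dots,f(a^r)$, gives $\prod_{0\le i<j\le r}(a^j-a^i)\in J_f$. This is a fixed monic integer polynomial evaluated at $a$. ∎

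Although $\operatorname{Int}$ need not commute with localization at a prime, it always commutes with inverting one element.

**Proposition 2.2.** *For every domain $D$ and every nonzero $s\in D$,*
$$\operatorname{Int}(D[1/s])=\operatorname{Int}(D)[1/s].$$

*Proof.* The inclusion $\supseteq$ follows from (F1). Let $f\in\operatorname{Int}(D[1/s])$. Lemma 2.1 over $D[1/s]$ gives $s^k(s^n-1)\in J_f$ for some $k,n\geq1$. If a prime $P$ contains $s$, then $s^kf\in D_P[X]$. Otherwise $f(D)\subseteq D[1/s]\subseteq D_P$. Thus $s^kf(D)\subseteq\bigcap_PD_P=D$. ∎

**Corollary 2.3.** *Suppose $D_M$ is a DVR with uniformizer $\pi$ and residue field $\mathbb F_q$. Then $\operatorname{Int}(D)_M=\operatorname{Int}(D_M)$ if and only if $F=(X^q-X)/\pi$ lies in $\operatorname{Int}(D)_M$.*

*Proof.* The $D_M$-algebra $\operatorname{Int}(D_M)$ is generated by $X$ and the iterates of $F$ [CC, §II.2]. By Proposition 2.2, $\operatorname{Int}(D)_M=\bigcup_{s\notin M}\operatorname{Int}(D[1/s])$, which is closed under composition. ∎

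## 3. Proof of Theorem B

We filter the group by subgroups whose successive quotients are covered by Nöbeling's theorem (F3). This strategy was used for almost Dedekind domains in [HOR, S2]. Step 1 makes it available in any dimension.

Let $G$ satisfy the hypothesis. An *$\ell$-ideal* is a convex subgroup that is also a sublattice. All quotients are by $\ell$-ideals, and they inherit the hypothesis. Recall that an abelian lattice-ordered group embeds in the product of its totally ordered quotients.

**Step 1.** *If $G\neq0$, there is $s>0$ such that no $h>0$ satisfies $2h\le s$.*

Otherwise there are elements $g_n>0$ with $2g_{n+1}\le g_n$ for all $n$. By Zorn's lemma, choose an $\ell$-ideal $P$ maximal among those containing no $g_n$. We work in $G/P$, where each $g_n$ remains strictly positive.

Let $x>0$. By maximality, the $\ell$-ideal generated by $x$ contains some $g_n$. Thus $g_n\le2^mx$ for some $m$, and so $g_{n+m}\le x$. Every strictly positive element therefore dominates $g_j$ for all large $j$.

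It follows that the meet of two strictly positive elements is strictly positive. Since $y^+\wedge y^-=0$ for every $y$, the group $G/P$ is totally ordered. It has no least positive element, because $0<g_{j+1}<g_j$. This contradicts the hypothesis.

**Step 2.** *For such an $s$, the $\ell$-ideal $H=\{y:|y|\le ks\text{ for some }k\}$ is free.*

Let $\varphi:G\to\Gamma$ be a totally ordered quotient with $\varphi(s)>0$. We claim that $\varphi(s)$ is the least positive element of $\Gamma$. If $0<\varphi(x)<\varphi(s)$, put $a=x^+\wedge s$ and $h=a\wedge(s-a)$. Then $h\ge0$, $2h\le s$ and $\varphi(h)>0$, a contradiction.

Hence, if $|y|\le ks$, then $\varphi(y)=n_\varphi(y)\varphi(s)$ for an integer $n_\varphi(y)$ of absolute value at most $k$. Quotients that kill $s$ kill $H$. So $y\mapsto(n_\varphi(y))_\varphi$ embeds $H$ in a group of bounded integer-valued functions. By (F3), $H$ is free.

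**Step 3.** Apply Steps 1 and 2 to successive quotients, taking unions at limit ordinals. This exhausts $G$ by a continuous well-ordered chain of $\ell$-ideals $G_\alpha$, with $G_0=0$ and every $G_{\alpha+1}/G_\alpha$ free. Lifts of bases of these quotients together form a basis of $G$.

Now let $D$ be a strongly discrete Prüfer domain. Equivalently, $D$ is Prüfer and $PD_P$ is principal for every prime $P$. Under reverse inclusion, $\operatorname{Inv}(D)$ is lattice-ordered, with $I\wedge I'=I+I'$.

Let $\varphi:\operatorname{Inv}(D)\to\Gamma$ be a nonzero totally ordered quotient. Then $x\mapsto\varphi(xD)$ is a valuation of $K$, nonnegative on $D$. Its value group is all of $\Gamma$, because invertible ideals are finitely generated. Its valuation ring is some $D_P$, whose maximal ideal is principal. So $\Gamma$ has a least positive element, and $\operatorname{Inv}(D)$ is free. ∎

## 4. Proof of Theorem A

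Let $D$ be a P-domain and $R=\operatorname{Int}(D)$. The ring $R$ is integrally closed: an element of $K(X)$ integral over $R$ is a polynomial whose values are integral over $D$. Let $\mathcal J$ be the multiplicative monoid of periodic invertible ideals of $D$.

**Lemma 4.1.** *If $f\in R$, then $J_f\in\mathcal J$. If a prime $M$ contains some $J\in\mathcal J$, then $D_M$ is a valuation domain.*

*Proof.* In both cases we have a periodic ideal $J=(D:F)$, where $F$ is a finitely generated fractional ideal containing $1$. In the first case $F$ is generated by $1$ and the coefficients of $f$. In the second, $F=J^{-1}$.

All primes containing $J$ are maximal, so each such prime $M$ is minimal over $J$. It is then minimal over $(D:_Dx)$ for some generator $x$ of $F$, and $D_M$ is a valuation domain. At all other primes, $F_M=D_M$. So $F$ is locally principal, and $F$ and $J$ are invertible. ∎

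The ring $R$ need not be Prüfer, even when $D$ is. The next lemma recovers what we need above a periodic ideal. It is related to the boundedness condition in Loper's classification [L].

**Lemma 4.2.** *For each $J\in\mathcal J$ there is an integer $n$ with the following property. For every prime $\mathfrak M$ of $R$ containing $J$, the ideal $\mathfrak MR_{\mathfrak M}$ is principal, and $JR_{\mathfrak M}=(\mathfrak MR_{\mathfrak M})^e$ for some $e\le n$.*

*Proof.* Suppose $D/J$ satisfies $x^{2m}=x^m$, and put $n=m!$. By Proposition 2.2, we may invert an element of $D\setminus\mathfrak M$ and assume $J=tD$. Put $A=R_{\mathfrak M}$.

Let $M$ be any prime of $D$ containing $t$, and let $v$ be the valuation of $D_M$. Every nonunit $x\in D_M$ satisfies $x^m\in tD_M$. So every positive value $\gamma$ satisfies $m\gamma\geq v(t)$, and the interval $(0,v(t)]$ has at most $m$ elements. Hence there is a least positive value $\gamma_0$, and $v(t)=r\gamma_0$ with $r\le m$. In particular, $r$ divides $n$. Every $n$-th power in $D_M$ therefore belongs to the multiplicative set
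$$Z_M=\bigcup_{j\ge0}t^jD_M^\times\ \cup\ \bigcap_{j\ge0}t^jD_M.$$

Let $\mathcal C$ be the set of $f\in R$ such that $f(D)\subseteq Z_M$ for all $M\ni t$. It contains all $n$-th powers in $R$ and is closed under products. For $f\in\mathcal C$ put
$$f^*=f(1-f^n)^n/t.$$
Let $a\in D$ and $M\ni t$. If $f(a)$ is a unit of $D_M$, then $t$ divides $1-f(a)^n$. Otherwise $t$ divides $f(a)$. Consequently $f^*\in R$, and $f^*\in\mathcal C$.

If $f\in\mathcal C\cap\mathfrak M$, then $fA=tf^*A$. Iterating, each $f\in\mathcal C$ either generates $t^jA$ for some $j\geq0$, or lies in $\bigcap_jt^jA$.

Apply this to $n$-th powers. For $x\in A$, set $w(x)=j$ if $x^nA=t^jA$, and $w(x)=\infty$ if $x^n\in\bigcap_jt^jA$. If $w(x)$ is finite and $w(x)\le w(y)$, then $(y/x)^n\in A$. Since $A$ is integrally closed, $y\in xA$.

We have $w(t)=n$. So an element $\pi\in\mathfrak MA$ of least $w$-value generates $\mathfrak MA$. Division by $\pi$ strictly lowers a finite $w$-value, so $tA=\pi^eA$ with $e\le n$. ∎

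Let $G$ be the set of finitely generated $R$-submodules $I\subseteq K[X]$ such that
$$JR\subseteq I\subseteq J^{-1}R\quad\text{for some }J\in\mathcal J.$$

**Step 1: $G$ is a free group.** Let $Y$ be the set of primes of $R$ containing a member of $\mathcal J$. Let $I\in G$. At primes outside $Y$, $I$ is trivial. At $\mathfrak M\in Y$, Lemma 4.2 shows that $IR_{\mathfrak M}$ is an integer power of the principal ideal $\mathfrak MR_{\mathfrak M}$. Thus $I$ is invertible, and $G$ is a group.

Taking exponents embeds $G$ in $\mathbb Z^Y$. Sums of ideals become pointwise minima, so the image is a lattice-ordered subgroup. We write it additively.

Let $\varphi:G\to\Gamma$ be a nonzero totally ordered quotient. Every element of $G$ is bounded in absolute value by the exponent function $u$ of some $JR$. So we can choose $J$ with $\varphi(u)>0$. By Lemma 4.2, $u\le n$ everywhere, for some $n$. Every $x\ge0$ in $G$ then satisfies the pointwise identity
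$$x\wedge(u-nx)^+=0.$$
Hence $n\gamma\ge\varphi(u)$ for every $\gamma>0$ in $\Gamma$. The interval $(0,\varphi(u)]$ is therefore finite, and $\Gamma$ has a least positive element. By Theorem B, $G$ is free.

**Step 2: $\mathcal P(D)\subseteq G$.** Let $I\in\mathcal P(D)$, choose $f_i,g_i$ as in Lemma 1.1, and put $J=\prod_{i,j}J_{f_ig_j}\in\mathcal J$. If a prime $P$ of $D$ does not contain $J$, then all $f_ig_j$ lie in $D_P[X]$. By Lemma 1.1 and (F2), $I_P=R_P$.

The $R$-modules $I$ and $I^{-1}$ are finitely generated. So $J$ lies in the radicals of $(R:_DI)$ and $(R:_DI^{-1})$. As $J$ is finitely generated, $J^kR\subseteq I\subseteq J^{-k}R$ for some $k$. Thus $\mathcal P(D)$ is a subgroup of $G$, and it is free.

**Step 3: the rank.** If $\mathcal J=\{D\}$, then $G$ is trivial and $\kappa(D)=0$. Assume otherwise. Then $\kappa=\kappa(D)$ is infinite, because a proper invertible ideal has distinct powers.

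For $J\in\mathcal J$ put $I_J=J^{-1}(J,X)R\in\mathcal P(D)$. Since $I_J(1)=J^{-1}$, we have $|\mathcal J|\le|\mathcal P(D)|$. Fix a proper $J$, a prime $M\supseteq J$, and $t\in J$ generating $JD_M$. Then
$$I_{J^k}(t^i)D_M=t^{\min(0,i-k)}D_M.$$
The elements $I_{J^k}$, $k\geq1$, are independent: in a relation with largest index $k$, evaluate at $t^{k-1}$. So the rank of $\mathcal P(D)$ is infinite, and equals its cardinality.

For $I\in G$, the ideal $I(0)$ is a quotient of two members of $\mathcal J$, and $I(0)^{-1}I\in\mathcal P(D)$. Hence $|G|=|\mathcal P(D)|$.

The ideal $I=(J,X-a)R\in G$ determines both $J=I\cap K$ and the coset $a+J=\{b\in D:I(b)=J\}$. Thus $|G|\ge\kappa$.

Conversely, every element of $G$ has the form $J^{-1}(J^2,h_1,\dots,h_r)R$ with $h_i\in R$. Each $h_i$ has coefficients in $J_{h_i}^{-1}$, and these matter only modulo $J^2$. The module $J_{h_i}^{-1}/J^2$ is finitely generated over $D/J_{h_i}J^2$, so it has at most $\kappa$ elements. Also $|\mathcal J|\le\kappa$. Hence $|G|\le\kappa$.

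Together with (1), this proves Theorem A. ∎

**Corollary 4.3.** *For a P-domain $D$, the group $\operatorname{Inv}(\operatorname{Int}(D))$ is free if and only if $\operatorname{Inv}(D)$ is. In particular, it is free for every strongly discrete Prüfer domain.*

*Proof.* The group $\operatorname{Inv}(\operatorname{Int}(D))$ maps onto the free group $\operatorname{Inv}(K[X])$, with kernel $\operatorname{Inv}(D)\oplus\mathcal P(D)$. ∎

**Example 4.4.** Let $D$ be the integral closure of $\mathbb Z_{(p)}$ in a compositum of infinitely many quadratic fields in which $p$ splits. Then $D$ is countable and has $2^{\aleph_0}$ maximal ideals. Each $D_M$ is a DVR with uniformizer $p$ and residue field $\mathbb F_p$. So $(X^p-X)/p\in\operatorname{Int}(D)$, and $\operatorname{Int}$ commutes with localization by Corollary 2.3. Nevertheless, $\mathcal P(D)$ is countable while $\bigoplus_M\mathcal P(D_M)$ is not.

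**Example 4.5.** Let $\Gamma$ be any torsion-free abelian group. The group ring $A=\mathbb F_2[\Gamma]$ is a directed union of Laurent polynomial rings. It is therefore integrally closed, with $A^\times=\Gamma$ and $\operatorname{Pic}A=0$. Put
$$C=A[y,z],\qquad\mathfrak m=(y,z)C,\qquad D=\mathbb F_2+\mathfrak m.$$
Since $\mathbb F_2$ is integrally closed in $A$, the domain $D$ is integrally closed.

For $f\in\operatorname{Int}(D)$, the ideal $J_f$ contains $y^{2n}-y^n$ and $z^{2n}-z^n$ for some $n$. These form a regular sequence in $C$, so $f\in C[X]$. Hence
$$\operatorname{Int}(D)=\{f\in C[X]:f(0),f(1)\in D\}.$$
This ring shares the ideal $\{f\in C[X]:f(0),f(1)\in\mathfrak m\}$ with $C[X]$, and the quotients are $\mathbb F_2^2\subseteq A^2$. Lemma 1.2 and (F2) give $\mathcal P(D)\cong\{1\}\times A^\times\cong\Gamma$.

*Remark.* Let $V$ be a valuation domain of any rank, with principal maximal ideal and finite residue field. Theorem A gives $\mathcal P(V)\cong\mathbb Z^{(\aleph_0)}$. So maximal ideals of height greater than one cannot be omitted from the sum in the last proposition of §4 of the preprint [S1].

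## 5. Proof of Theorem C

Let $D$ be Noetherian. The conductor of a finite-index overring has finite index, and products of finite-index ideals of $D$ have finite index. It follows that the finite-index overrings form a directed family. Their union $B$ is integral over $D$. By (F6), $B$ is Noetherian, and a prime of $B$ lying over a finite-index prime of $D$ has finite residue field.

Put $R=\operatorname{Int}(D)$ and $S=\operatorname{Int}(D,B)$. For $f\in K[X]$, the set $f(D)$ generates a finitely generated $D$-module. Therefore
$$S=\bigcup_C\operatorname{Int}(D,C),\qquad S_Q=\operatorname{Int}(D,B_Q)\quad(Q\in\operatorname{Max}B).$$

**Lemma 5.1.** *If $Q\in\operatorname{Max}(B)\setminus\Sigma$, then $S_Q=B_Q[X]$.*

*Proof.* Let $Q\in\operatorname{Max}(B)$, and suppose that a coefficient $x$ of some $f\in S$ is not in $B_Q$. We show that $Q\in\Sigma$.

Put $\mathfrak j=(B:_Bx)\subseteq Q$. The proof of Lemma 2.1 shows that $\mathfrak j\cap D$ is periodic. So all primes containing $\mathfrak j$ are maximal, with finite residue field. Thus $Q$ is an associated prime of $B/\mathfrak j$, say $Q=(B:_Bbx)$ with $b\in B$. Put $y=bx$, so that $y\notin B$ and $yQ\subseteq B$.

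Suppose $Q$ is not invertible. Then $yQ\subseteq Q$, so $y$ is integral over $B$, and hence over $D$. Let $\mathfrak m=Q\cap D$. We have $\mathfrak my\subseteq C$ for some finite-index overring $C$. The finitely generated module $D[y]/D$ is then killed by a power of $\mathfrak m\mathfrak c_C$, so it is finite. Thus $y\in B$, a contradiction. ∎

**Step 1: $\mathcal U(S_Q)\cong C_0(E_Q,\mathbb Z)$ for $Q\in\Sigma$.** This is the classical DVR computation, which we recall. Let $v$ be the valuation of $B_Q$ and $\pi$ a uniformizer. Generators $f_i$ of $I\in\mathcal U(S_Q)$ have no common zero in the completion of $K$. So $a\mapsto\min_iv(f_i(a))$ is locally constant on the compact set $E_Q$. This defines a homomorphism to $C_0(E_Q,\mathbb Z)$, which is injective by (2).

Given $\phi\in C_0(E_Q,\mathbb Z)$, choose $N>\max|\phi|$. By (F4), there are $f,g\in K[X]$ congruent on $E_Q$ to $\pi^\phi$ and $\pi^{-\phi}$ modulo $\pi^N$. The product of $(f,\pi^N)S_Q$ and $(g,\pi^N)S_Q$ lies in $S_Q$. It contains $\pi^{2N}$ and $fg\in1+\pi S_Q$, so it equals $S_Q$. Thus $(f,\pi^N)S_Q$ is a preimage of $\phi$.

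**Step 2: $\mathcal U(S)\cong\operatorname{NPic}(B)\oplus\bigoplus_{Q\in\Sigma}\mathcal U(S_Q)$.** Let $I\in\mathcal U(S)$, with $f_i,g_i$ as in Lemma 1.1. Members of $\Sigma$ have height one. So there is a finite set $F\subseteq\Sigma$ such that all $f_i,g_i$ lie in $B_Q[X]$ for $Q\in\Sigma\setminus F$. For these $Q$, Lemma 1.1 and (F2) give $I_Q=S_Q$. Localization therefore defines
$$\lambda:\mathcal U(S)\to\bigoplus_{Q\in\Sigma}\mathcal U(S_Q).$$

To see that $\lambda$ is onto, take $I'\in\mathcal U(S_Q)$. Choose $k$ with $Q^kS_Q\subseteq I'\subseteq Q^{-k}S_Q$, and generators $h_1,\dots,h_r\in S$ of $Q^kI'$. The finitely generated ideal
$$Q^{-k}(Q^{2k},h_1,\dots,h_r)S$$
localizes to $I'$ at $Q$ and is trivial at all other maximal ideals of $B$. It therefore belongs to $\mathcal U(S)$.

By (F2), an element of $\operatorname{NPic}(B)$ is trivial at every $Q\in\Sigma$. Together with Lemma 5.1, this shows that $\operatorname{NPic}(B)$ injects into $\ker\lambda$.

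Conversely, let $I\in\ker\lambda$, with $f_i$ and $F$ as above. The ideal $\mathfrak b=I\cap B$ lies in no member of $\Sigma$. Put $\mathfrak a=\prod_{Q\in F}Q^k$, with $k$ so large that $\mathfrak af_i\subseteq B_Q[X]$ for all $i$ and all $Q\in F$. Consider
$$I_0=\mathfrak bB[X]+\sum_i\mathfrak af_iB[X].$$
It localizes to $B_Q[X]$ at $Q\in\Sigma$, and to $I_Q$ at the other maximal ideals. Hence $I_0\in\operatorname{NPic}(B)$ and $I_0S=I$.

So $\ker\lambda=\operatorname{NPic}(B)$. The target of $\lambda$ is free, so $\lambda$ splits.

**Step 3: from $S$ to $R$.** Let $C$ be a finite-index overring. The rings $R\subseteq\operatorname{Int}(D,C)$ share the nonzero ideal $\mathfrak C=\operatorname{Int}(D,\mathfrak c_C)$. Both quotients are rings of functions with values in the finite ring $C/\mathfrak c_C$. They satisfy an identity $x^{2n}=x^n$, so they are zero-dimensional and have trivial Picard group. By Lemma 1.2, the map $\mathcal P(D)\to\mathcal U(\operatorname{Int}(D,C))$ is onto.

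A polynomial $f\in\operatorname{Int}(D,C)$ is a unit modulo $\mathfrak C$ exactly when its values are units modulo $\mathfrak c_C$. In that case $f^n\equiv1\pmod{\mathfrak C}$. The ideal $I=fR+\mathfrak C$ then satisfies
$$I^n=R,\qquad I(a)=f(a)D+\mathfrak c_C.$$
The ideal $I(a)$ records precisely the class of $f(a)$ in $(C/\mathfrak c_C)^\times/(D/\mathfrak c_C)^\times$. By Lemma 1.2 and (2), the kernel of our map is the torsion group $T_C$.

By Lemma 1.1, every element of $\mathcal U(S)$ comes from some $\mathcal U(\operatorname{Int}(D,C))$. So $\mathcal P(D)\to\mathcal U(S)$ is onto. If $IS=S$, then generators of $I$ and $I^{-1}$ lie in some $\operatorname{Int}(D,C)$, and $I\in T_C$. This proves the exact sequence and assertion 1.

If the normalization is module-finite, then $B$ is itself a finite-index overring. The image of $S$ in the functions $D\to B/\mathfrak c_B$ is a $B/\mathfrak c_B$-module. It is therefore the product of the images of the rings $S_Q$ in the functions $D\to A_Q$. For $Q\in\Sigma$, (F4) shows that this image consists of all locally constant functions on $E_Q$. For $Q\notin\Sigma$, Lemma 5.1 shows that it consists of the polynomial functions. Dividing by the value at $0$ gives assertion 2.

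Finally, $\operatorname{Pic}(A[X])=0$ for every finite ring $A$. Lemma 1.2 therefore applies to $D[X]\subseteq C[X]$ with common ideal $\mathfrak c_C[X]$. With Lemma 1.1, it shows that $\operatorname{NPic}(D)\to\operatorname{NPic}(B)$ is onto. The cokernel in assertion 3 thus maps onto the free group $\bigoplus_QC_0(E_Q,\mathbb Z)$, with kernel a quotient of $T(D)$. ∎

**Example 5.2.** Let $\mathcal O$ be the ring of integers of a quadratic field in which $p$ splits, and let $D=\mathbb Z+p\mathcal O$. Then $B=\mathcal O$ and $B/\mathfrak c_B=\mathbb F_p^2$. The ring $D$ is dense in $\{(a_1,a_2)\in\mathbb Z_p^2:a_1\equiv a_2\bmod p\}$.

So $T(D)$ consists of the functions $u_1(a_1)/u_2(a_2)$, where $u_i:\mathbb Z_p\to\mathbb F_p^\times$ is locally constant and $u_i(0)=1$. This representation becomes unique if we require $u_1=1$ on $\{0,\dots,p-1\}$. Hence
$$\operatorname{Pic}(\operatorname{Int}(D))\cong\operatorname{Pic}(D)\oplus(\mathbb Z/(p-1))^{(\aleph_0)}\oplus\mathbb Z^{(\aleph_0)}.$$
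The example in the introduction follows, since $\mathbb Z[5i]$ has class number two.

## 6. Proof of Theorem D

Let $\mathfrak m$ be the maximal ideal, $q=|D/\mathfrak m|$, and $R=\operatorname{Int}(D)$.

**(a) implies (b) and (c).** This direction follows from the classical density theorem. The ring $\widehat D$ is a compact open subring of its fraction field, which is a local field. For every nonzero $t\in\mathfrak m$, (F4) identifies $R/tR$ with the ring of locally constant functions $\widehat D\to D/tD$. Finitely generated ideals of this ring are determined by their values on the dense subset $D$. This gives (c).

This function ring is flat over $D/tD$, being a directed union of finite free modules. For a nonzero proper ideal $\mathfrak a$, choose $0\ne t\in\mathfrak a$. Then
$$\operatorname{Tor}_1^D(D/\mathfrak a,R)=\operatorname{Tor}_1^{D/tD}(D/\mathfrak a,R/tR)=0,$$
which gives (b).

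**Each of (b) and (c) implies**
$$\operatorname{Int}(D,\mathfrak a)=\mathfrak aR\quad\text{for every }\mathfrak a=(xD:_Dy)\text{ with }x,y\in D,\ x\ne0.\tag{$*$}$$
Under (b), we have $\mathfrak aR=(xR:_Ry)=\operatorname{Int}(D,\mathfrak a)$. Under (c), let $h\in\operatorname{Int}(D,\mathfrak a)$. The ideals $\mathfrak aR$ and $\mathfrak aR+hR$ have the same value ideals, so they are equal.

It remains to prove that $(*)$ implies (a). Since $D$ has depth one, $(*)$ applies to $\mathfrak a=\mathfrak m$.

Suppose $\dim D\ge2$. The integral extension $B$ of §5 has a maximal ideal $Q$ of height at least two, and $Q\notin\Sigma$. By Lemma 5.1, $\mathfrak mR\subseteq QB_Q[X]$. So $X^q-X$ lies in $\operatorname{Int}(D,\mathfrak m)$ but not in $\mathfrak mR$, contradicting $(*)$.

Thus $\dim D=1$. Fix $0\ne t\in\mathfrak m$. The ring $\widehat K=\widehat D[1/t]$ is Artinian and contains $\widehat D$. Give it the topology defined by the subgroups $t^k\widehat D$. Then $K$ is dense in $\widehat K$, and every $f\in R$ maps $\widehat D$ into itself. Let $\Lambda$ be the uniform closure of $K[X]$ in $C(\widehat D,\widehat K)$. It is a closed $\widehat K$-subalgebra.

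Let $e$ be a primitive idempotent of $\widehat K$. Let $\rho:\widehat K\to L$ be the projection onto the residue field of $e\widehat K$. Then $E=\rho(\widehat D)$ is a one-dimensional complete local domain with fraction field $L$. Its normalization $\mathcal O_L$ is a complete DVR, and $E$ is compact in $L$.

**Claim.** *For each clopen $U\subseteq E$, the function $e\cdot(\chi_U\circ\rho)$ belongs to $\Lambda$, where $\chi_U$ is the characteristic function of $U$.*

By (F4), choose $\bar f\in L[X]$ with $|\bar f-\chi_U|<1$ on $E$. Lift it to $f\in e\widehat K[X]$. The kernel of $\rho$ on $e\widehat K$ is nilpotent, so the values of $f$ on $\widehat D$ are integral over $e\widehat D$. They also span a finitely generated $\widehat D$-module. Hence they generate a module-finite $e\widehat D$-algebra $A$.

The ring $A$ is local, with maximal ideal $\{x\in A:|\rho(x)|<1\}$. In each finite local ring $A/t^kA$, the power $x^{j!}$ is, for large $j$, the identity on units and zero on nonunits. Thus $f^{j!}$ converges uniformly to $e\cdot(\chi_U\circ\rho)$. This proves the claim.

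For $\delta\in\widehat D$ put $N=\widehat D\cap\delta\widehat K$. Every $f\in R$ satisfies $f(\delta)-f(0)\in N$. So every $h\in\mathfrak aR$ satisfies $h(\delta)-h(0)\in\mathfrak aN$. The ideal $\mathfrak a\widehat D$ is open and $\mathfrak aN$ is closed. To contradict $(*)$, it therefore suffices to find $\mathfrak a$ as in $(*)$, an element $\delta$, and $\psi\in\Lambda$ with
$$\psi(\widehat D)\subseteq\mathfrak a\widehat D,\qquad\psi(\delta)-\psi(0)\notin\mathfrak aN.\tag{3}$$
Indeed, any $h\in K[X]$ sufficiently close to $\psi$ then lies in $\operatorname{Int}(D,\mathfrak a)\setminus\mathfrak aR$.

Suppose that $\widehat D$ is not a domain. There are two cases. The first extends the difference argument in Ma's example [Ma].

*Case 1: $e\ne1$.* Take $\mathfrak a=\mathfrak m$ and $\delta=t^ke$, with $k$ large enough that $\delta\in\widehat D$. Then $N=\widehat D\cap e\widehat K$ is a nonzero proper ideal. By Nakayama's lemma, there is $\ell\in N\setminus\mathfrak mN$. Choose a clopen set $U$ containing $\rho(\delta)$ but not $0$. Since $\ell=\ell e$, the function $\psi=\ell\cdot(\chi_U\circ\rho)$ lies in $\Lambda$, and it satisfies (3).

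*Case 2: $e=1$.* Now $\mathfrak p=\widehat D\cap\ker\rho$ is nonzero and nilpotent. Choose $0\ne\delta\in\mathfrak p$ with $\delta\mathfrak p=0$. Since $N$ is finitely generated, $t^rN\subseteq\delta\widehat D$ for some $r$. Choose $k$ with $t^r\delta\notin t^k\widehat D$, and $y\in D$ with $y\equiv\delta\pmod{t^k\widehat D}$.

Put $\mathfrak a=(t^kD:_Dy)$. By flatness of completion,
$$\mathfrak a\widehat D=(t^k\widehat D:_{\widehat D}\delta)\supseteq\mathfrak p.$$
We have $t^r\mathfrak aN\subseteq\mathfrak a\delta\widehat D\subseteq t^k\widehat D$, so $\delta\notin\mathfrak aN$.

The set $U=\rho(\mathfrak a\widehat D)$ is a closed subgroup of finite index in $E$, hence clopen. Its preimage in $\widehat D$ is $\mathfrak a\widehat D$. So the function $\psi(x)=x\,\chi_U(\rho(x))$ lies in $\Lambda$, takes values in $\mathfrak a\widehat D$, and has $\psi(\delta)-\psi(0)=\delta$. Again (3) holds.

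Both cases contradict $(*)$. Hence $\widehat D$ is a domain, and (a), (b) and (c) are equivalent.

For the last assertion of the theorem, flatness is local, and $\operatorname{Int}(D)_M=\operatorname{Int}(D_M)$ by (F1). If this ring equals $D_M[X]$, it is flat. Otherwise, by Lemma 2.1, some proper ideal $(D_M:_{D_M}x)$ with $x\in K$ is periodic. The residue field of $D_M$ is then finite. Moreover, $MD_M$ is an associated prime of $K/D_M$, so $D_M$ has depth one. The local result applies. ∎
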